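\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\td}{\tilde{\mathbf{d}}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diam}{diam}

\title{Relative Error Fair Clustering in Polynomial Time\\ for Doubling Metrics}
\author{Claude}
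\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair $k$-median and $k$-means when the number of centers is part of the input and every cluster must contain each protected group in prescribed proportions. In fixed dimension, the best known polynomial-time ratio is $3+\eps$, and the factor $3$ was recently shown to be optimal for exactly fair $k$-means, even on a line. We show that this barrier disappears once the proportions may be missed by an arbitrarily small constant. For any $\eps,\gamma>0$ and any metric of doubling dimension $D$, we compute a clustering with at most $k$ centers that costs at most $1+\eps$ times the exactly fair optimum, and in which \emph{every} cluster meets \emph{every} proportion bound up to $\pm\gamma$. The running time is $f(\eps,\gamma,D)$ times a fixed polynomial, for \emph{any number of overlapping groups}. Previous $(1+\eps)$-approximations took time exponential in $k$, or quasi-polynomial time for a constant number of groups. The violation can be removed when tightening the bounds slightly raises the optimum by only a constant factor, but in general it is NP-hard to reduce it to $n^{-c}$. For points in fixed-dimensional Euclidean space, the algorithm also runs in the weak-strong oracle model with $O(k\log^3 n)$ strong queries, regardless of the number of groups.
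\end{abstract}

\section{Introduction}\label{sec:intro}

In $(k,z)$-clustering we choose $k$ centers so as to minimize the sum of the $z$-th powers of the distances from the points to their centers. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Both are APX-hard in general, but both have polynomial-time approximation schemes in Euclidean spaces of fixed dimension and in metrics of bounded doubling dimension~\cite{ARR98,FRS19,CKM19,CFS21}. This paper asks whether the same accuracy is available when the clusters have to be fair.

\paragraph{Fair clustering.}
Chierichetti, Kumar, Lattanzi, and Vassilvitskii~\cite{CKLV17} proposed that each cluster should reflect the demographics of the data. We use the general form of their model due to~\cite{BCFN19,BGK+19}, with fractional assignments as in~\cite{BDJ+25,CMSD26}.

\begin{definition}[Fair $(k,z)$-clustering]\label{def:fair}
We are given a finite metric space $(V,\bd)$, candidate centers $F\subseteq V$, and a set $\calX$ of $n$ points with positive weights $w\in\R^{\calX}$, each located at an element of $V$. We are also given an integer $k\ge1$, possibly overlapping groups $G_1,\dots,G_\ell\subseteq\calX$, and bounds $0\le\alpha_j\le\beta_j\le1$. A \emph{cluster} is a vector $u\in\R_{\ge0}^{\calX}$. Write $|u|=\sum_x u(x)$ and $u(G)=\sum_{x\in G}u(x)$. The cluster is \emph{fair} if
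\[
\alpha_j|u|\le u(G_j)\le\beta_j|u|\qquad\text{for all }j.
\]
A \emph{clustering} is a set $\calC\subseteq F$ of at most $k$ centers, together with clusters $\sigma=(\sigma_c)_{c\in\calC}$ that sum to $w$. Its cost is $\cost(\sigma)=\sum_{c}\sum_x\sigma_c(x)\,\bd(x,c)^z$. We write $\OPT$ for the least cost of a clustering whose clusters are all fair.
\end{definition}

A sum of fair clusters is fair, so a fair clustering exists if and only if $w$ is fair. We assume this throughout.

\paragraph{Relative error.}
Coresets compress a fair clustering instance while losing only a factor $1+\eps$~\cite{SSS19,HJV19,BCJ+22}. Braverman, Dharangutte, Jiang, Nguyen, Wang, Zhang, and Zhou~\cite{BDJ+25} build them even when most distances come from an unreliable oracle. As they point out, it may still take exponential time to extract a $(1+\eps)$-approximate clustering from the coreset, and they fall back on coarser algorithms for that step.

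Unlike in the unconstrained problem, low dimension has not helped to close this gap. In fixed dimension the best polynomial-time ratio is $3+\eps$, by~\cite{BCFN19,BGK+19} for $k$-median and by Cheng, Mo, Song, and Ding~\cite{CMSD26} for $k$-means. The latter paper also proves that no ratio below $3$ is possible for fair $k$-means unless $\mathrm{P}=\mathrm{NP}$, even on a line and with fractional assignments.

That lower bound requires the proportions to hold exactly. In applications they express a policy, and a bound of $40\%$ is rarely meant to exclude $39.9\%$. This suggests the following relaxation.

\begin{definition}[$\gamma$-fairness]\label{def:gamma}
A cluster $u$ is \emph{$\gamma$-fair} if $\|u-v\|_1\le\gamma|u|$ for some fair cluster $v$. A clustering is $\gamma$-fair if each of its clusters is.
\end{definition}

The linear forms $u(G_j)-\alpha_j|u|$ and $u(G_j)-\beta_j|u|$ have coefficients in $[-1,1]$. Hence a $\gamma$-fair cluster satisfies
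\begin{equation}\label{eq:proportions}
(\alpha_j-\gamma)|u|\le u(G_j)\le(\beta_j+\gamma)|u|\qquad\text{for all }j.
\end{equation}
The requirement applies to each cluster separately, however small it is. We are led to the following question: \emph{is relative error fair clustering possible in polynomial time in low dimension, if the clusters only have to be $\gamma$-fair for an arbitrarily small constant $\gamma$?}

\subsection{Our Contributions}

Our main result is that it is possible, with no restriction on $k$ or on the groups. Throughout, $z\ge1$ is a fixed integer and $N$ is the bit length of the input.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $\eps,\gamma\in(0,1)$ and an instance of fair $(k,z)$-clustering in a metric of doubling dimension $D$, returns a $\gamma$-fair clustering with at most $k$ centers. With high probability its cost is at most $(1+\eps)\OPT$. The running time is $f(\eps,\gamma,D)\cdot\poly(N)$, where the polynomial does not depend on $\eps$, $\gamma$, or $D$. The same holds for points in $\R^D$ with centers anywhere in $\R^D$.
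\end{theorem}

We know of no earlier polynomial-time ratio below $3$ for this problem, with or without a violation. The theorem is a bicriteria result, and it is a statement about complexity rather than a practical method: our $f$ is triply exponential in $\poly(1/(\eps\gamma))$. The proof applies unchanged to any homogeneous linear constraints on the clusters, such as bounds on the ratio of two groups or on the mean of a numerical attribute.

For unit weights, the output can be made integral. The rounding of~\cite{BCFN19} turns a fractional assignment that obeys given proportion bounds into an integral one of no larger cost. It misses each bound by at most $4g+3$ points, where $g$ is the largest number of groups containing one point. We apply it to the bounds~\eqref{eq:proportions}.

The violation can be exchanged for an additive error in the cost. For $\mu>0$, let $\OPT_\mu$ be the optimum after each $\alpha_j>0$ is raised by $\mu$ and each $\beta_j<1$ is lowered by $\mu$. Clearly $\OPT\le\OPT_\mu$.

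\begin{theorem}\label{thm:exact}
In the setting of Theorem~\ref{thm:main}, suppose that $w$ satisfies the bounds tightened by $\mu$. Then in time $f'(\eps,\mu,D)\cdot\poly(N)$ one can compute an \emph{exactly} fair clustering that, with high probability, costs at most $\OPT+\eps\cdot\OPT_\mu$.
\end{theorem}

This is an approximation scheme with no violation on all instances with $\OPT_\mu=O(\OPT)$ for some constant $\mu$.

We next return to the weak-strong oracle model of~\cite{BDJW24,BDJ+25}. There, a weak query returns the distance between two points, except that each pair is corrupted adversarially with probability $1/3$, independently and once and for all. For Euclidean inputs we let a strong query return the coordinates of one point. The group labels are known.

\begin{theorem}\label{thm:oracle}
Fix $\eps$, $\gamma$, and $D$. For $n$ unit-weight points in $\R^D$ with aspect ratio $\poly(n)$, there is a polynomial-time algorithm in the weak-strong oracle model that, with high probability, returns $k$ centers in $\R^D$ and a $\gamma$-fair assignment of all points of cost at most $(1+\eps)\OPT$. It makes $O(k\log^3n)$ strong queries and $O(nk\log^3n)$ weak queries.
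\end{theorem}

The $k$-median algorithm of~\cite{BDJ+25} works in every metric and preserves exact fairness. However, it outputs a coreset, and its query bound grows linearly with the number of distinct combinations of groups, which can be exponential in $\ell$.

Finally, some violation is needed in Theorem~\ref{thm:main}. For $k$-means, the case $\gamma=0$ is excluded by~\cite{CMSD26}. We show that an inverse polynomial $\gamma$ is excluded as well, for every $z$.

\begin{theorem}\label{thm:hard}
For every $c>0$, it is NP-hard to find an $n^{-c}$-fair clustering of cost at most $1.03\cdot\OPT$. This holds for $n$ unit-weight points on a line, with $F$ the set of their locations.
\end{theorem}

Both lower bounds use many overlapping groups. We leave open whether exact fairness admits a polynomial-time approximation scheme when the number of groups is constant.

\subsection{Technical Overview}

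The scheme of Cohen-Addad, Feldmann, and Saulpic~\cite{CFS21} for unconstrained clustering cuts the space at random. It repairs the few badly cut points with the help of a constant-factor \emph{reference solution}, and then runs a dynamic program over the cells. Fairness breaks both steps. First, a point cannot be repaired on its own: moving it can unbalance its cluster, and fixing that cluster disturbs others in turn. Second, a dynamic program cannot record which kinds of points cross the boundary of a cell, because every point may belong to a different combination of groups.

We resolve the first problem with a \emph{gluing lemma} (Lemma~\ref{lem:glue}). Take two fair clusterings, and forbid each assignment of the second one with a tiny probability. The lemma blends the two into a nearly fair clustering that avoids all forbidden assignments and otherwise follows the second one almost everywhere. The blend changes slowly along a notion of distance from the forbidden set, in which a cluster is reached only when a noticeable fraction of its mass has been reached. Markov's inequality then shows that each step multiplies the probability of being reached by only a constant, and a constant number of steps suffices. The lemma uses no geometry.

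With this lemma, we can work with a random metric that is exact on any given pair with probability close to $1$, however badly it stretches the remaining pairs. We choose one that forms a hierarchy of bounded degree in which each cell is tiny compared with its distance to all other cells of its level.

This separation resolves the second problem. We give each cell its own linear program, which ignores the rest of the space and pays a penalty for unfairness. Its value depends only on which children of the cell contain a center, so the sum of these values is easy to minimize. To recover an assignment we go from the root to the leaves, and in each cell we \emph{dilute} the violations by spreading a little of the cell's mass among its children. The violation does not accumulate over the levels. The mass moved by dilution can grow by a constant factor per level, but the distances shrink much faster.

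Several ingredients are borrowed. Random ball partitions of doubling metrics are from~\cite{GKL03,Tal04}, and random shifts over bands of scales appear in~\cite{FRS19}. Relocating badly cut points to the reference solution is from~\cite{Coh20,CFS21}, and exchanging optimal centers for badly cut reference centers is from~\cite{CFS21}. To our knowledge, the gluing lemma, the decoupled cell programs, and the dilution step are new.

\subsection{Additional Related Work}

\paragraph{Approximating fair clustering.}
A $\rho$-approximation for $k$-median gives a $(\rho+2)$-approximation for fair $k$-median, with fractional assignments or a small additive violation~\cite{BCFN19,BGK+19}. For Euclidean $k$-means, the corresponding ratio was improved from $4\rho+1$~\cite{SMD25} to $2\rho+1+\eps$~\cite{CMSD26}. Logarithmic ratios are known for integral solutions with no violation and few groups~\cite{BIO+19,DMV22}. A small proportional relaxation of the bounds has been used before, in the sliding window model~\cite{CJY+25}.

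\paragraph{Approximation schemes.}
For Euclidean inputs, $(1+\eps)$-approximations are known whose running time is exponential in $k$~\cite{SSS19,BFLS20,BFS24}. Wu, Feng, and Wang~\cite{WFW22} give a quasi-polynomial scheme for fair $k$-median in doubling metrics with a constant number of disjoint groups. For the related capacitated problem, Cohen-Addad~\cite{Coh20} gives a quasi-polynomial scheme in doubling metrics, and~\cite{CMD26} gives constant ratios in polynomial time with $(1+\eps)k$ centers.

\paragraph{Coresets and oracles.}
Coresets for clustering with size constraints, from which fair coresets are built, now have nearly linear size in $k$~\cite{PSSW26}. Constant-factor approximations for unconstrained clustering in the weak-strong oracle model are given in~\cite{BDJW24,PBJ26}.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:separated} solves the problem in separated metrics, and Section~\ref{sec:doubling} reduces doubling metrics to that case, proving Theorem~\ref{thm:main}. Section~\ref{sec:ext} proves Theorems~\ref{thm:exact} and~\ref{thm:oracle}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

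\section{Preliminaries}\label{sec:prelim}

All input numbers are rational. We may assume $|V|\ge2$ and $k\le|F|$. Clusters may be zero, so a center set can be padded to size exactly $k$. We identify a point with its location when we measure distances or say that it lies in a subset of $V$.

\paragraph{Cones and violation.}
A \emph{constraint cone} is a set $\calK\subseteq\R_{\ge0}^{\calX}$ that contains $w$ and is given by homogeneous linear inequalities, possibly with auxiliary variables. The fair clusters form such a cone. The \emph{violation} of a cluster $u$ with respect to $\calK$ is
\[
\viol(u)=\min_{v\in\calK}\|u-v\|_1 .
\]
Since $\calK$ is a convex cone, for all clusters $u,u'$ and all $t\ge0$,
\begin{equation}\label{eq:viol}
\viol(tu)=t\viol(u),\quad \viol(u+u')\le\viol(u)+\viol(u'),\quad \viol(u)\le\viol(u')+\|u-u'\|_1 .
\end{equation}
For $\eta\ge0$, the set $\calK_\eta=\{u\ge0:\viol(u)\le\eta|u|\}$ is again a constraint cone, with a description of polynomial size. When $\calK$ is the cone of fair clusters, $\calK_\eta$ consists of the $\eta$-fair clusters. For $\eta\le1$ we have
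\begin{equation}\label{eq:compose}
(\calK_\eta)_\eta\subseteq\calK_{3\eta}.
\end{equation}
Indeed, if $\|u-v\|_1\le\eta|u|$ and $v\in\calK_\eta$, then $\viol(u)\le\eta|u|+\eta(1+\eta)|u|$. For fixed centers, the cheapest assignment with all clusters in a given constraint cone is found by a linear program.

\paragraph{Doubling metrics.}
A metric has doubling dimension at most $D$ if every ball is covered by $2^D$ balls of half its radius. Applying this repeatedly gives the packing bound~\cite{GKL03}: for $0<s\le r$, a ball of radius $r$ contains at most $(4r/s)^D$ elements whose pairwise distances exceed $s$.

\paragraph{The reference solution.}
For weighted unconstrained $(k,z)$-clustering in any metric, local search gives a $\rho$-approximation in polynomial time, where $\rho$ depends only on $z$~\cite{GT08}. We recall the standard consequence.

\begin{proposition}[\cite{BCFN19,BGK+19}]\label{prop:reference}
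One can compute in polynomial time a fair clustering with a center set $A$ of size $k$ and cost at most $\kappa\cdot\OPT$, where $\kappa=3^{z-1}(\rho+2)$.
\end{proposition}
\begin{proof}
Let $A$ be a $\rho$-approximate unconstrained solution. Move each cluster of an optimal fair clustering from its center $o$ to the center of $A$ nearest to $o$. The result is fair. A point $x$ of that cluster is now at distance at most $\bd(x,o)+\bd(o,A)\le2\bd(x,o)+\bd(x,A)$ from its center, so the cost is at most $3^{z-1}(2+\rho)\OPT$ by convexity. The cheapest fair assignment to $A$ is at least as good.
\end{proof}

We split each point into at most $k$ copies, one for each reference cluster that uses it. A copy keeps the location and the groups of the point, and its weight is the mass used by that cluster. Splitting does not change $\OPT$, and merging the copies again preserves both cost and $\gamma$-fairness. We may therefore assume that each point $x$ belongs entirely to one reference cluster, whose center we call $a(x)$.

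\section{A \texorpdfstring{$(1+\eps)$}{(1+eps)}-Approximation for Separated Metrics}\label{sec:separated}

We begin with the metrics to which everything else will be reduced.

\begin{definition}[Separated metrics]\label{def:separated}
A metric $\td$ on $V$ is \emph{$(\delta,B)$-separated} if it comes with partitions $\calP_0,\dots,\calP_h$ of $V$ and scales $\Delta_0,\dots,\Delta_h>0$ as follows. The partition $\calP_0$ consists of singletons, $\calP_h=\{V\}$, each $\calP_{i-1}$ refines $\calP_i$, and $\Delta_{i-1}\le\delta\Delta_i$. The parts of $\calP_i$ are the \emph{cells} of level $i$, and they satisfy:
\begin{enumerate}
\item[(S1)] two elements in the same cell of level $i$ are at distance at most $\Delta_i$;
\item[(S2)] two elements in different cells of level $i$ are at distance at least $\Delta_i/\delta$;
\item[(S3)] a cell of level $i\ge1$ contains at most $B$ cells of level $i-1$, its \emph{children}.
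\end{enumerate}
\end{definition}

Cells on different levels are regarded as distinct, even if they are equal as sets. We write $\Delta_Q=\Delta_i$ for a cell $Q$ of level $i$.

\begin{theorem}\label{thm:separated}
Let $\eps_0,\eta\in(0,1)$ and $\delta=(\eps_0\eta/(54z))^2$. Consider an instance in a $(\delta,B)$-separated metric $\td$ with a constraint cone $\calK$. Let $\OPT_\calK$ be the least cost of a clustering whose clusters lie in $\calK$. In time $2^B$ times a polynomial in the input length, one can compute a clustering whose clusters lie in $\calK_\eta$ and whose cost is at most $(1+\eps_0)\OPT_\calK$.
\end{theorem}

\paragraph{The algorithm.}
Let $w_Q$ agree with $w$ on the points in $Q$ and be zero elsewhere. For a cell $Q$ of positive level and a nonempty set $S$ of its children, define
\begin{equation}\label{eq:cell}
\varphi(Q,S)=\min\Bigl\{\sum_{s\in S}\sum_{x\in Q}u_s(x)\,\td(x,s)^z+\frac{\Delta_Q^z}{\sqrt\delta}\sum_{s\in S}\viol(u_s)\;:\;u_s\ge0,\ \sum_{s\in S}u_s=w_Q\Bigr\}.
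\end{equation}
Here $\td(x,s)$ is the distance from $x$ to the set $s$, so it is zero if $x\in s$. This is a linear program. We call its first term the \emph{transport cost}.

Given a nonempty center set $\calC$, call a cell \emph{occupied} if it contains a center, and let $S_Q$ be the set of occupied children of $Q$. Put
\[
\Phi(\calC)=\sum_Q\varphi(Q,S_Q).
\]
In this section, every sum over $Q$ ranges over the occupied cells of positive level.

\begin{Algorithm}[Clustering in a separated metric]\label{alg:separated}\leavevmode
\begin{enumerate}
\item Compute $\varphi(Q,S)$ for all $Q$ and $S$.
\item Find a nonempty $\calC\subseteq F$ with $|\calC|\le k$ that minimizes $\Phi(\calC)$.
\item Return the cheapest assignment to $\calC$ whose clusters lie in $\calK_\eta$.
\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
We show that $\Phi$ can be minimized exactly, that its minimum is not much above $\OPT_\calK$, and that every $\calC$ has a nearly feasible assignment of cost not much above $\Phi(\calC)$.

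\medskip\noindent\textbf{Step I: the running time.}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg:separated} runs in time $2^B$ times a polynomial.
\end{lemma}
\begin{proof}
There are at most $2^B$ linear programs per cell. For $1\le j\le k$, let $M[Q,j]$ be the least contribution to $\Phi$ of $Q$ and its descendants when $Q$ contains exactly $j$ centers. For a cell $\{y\}$ of level $0$, this is $0$ if $j=1$ and $y\in F$, and $\infty$ otherwise. For the other cells,
\[
M[Q,j]=\min_{S\ne\emptyset}\Bigl(\varphi(Q,S)+\min\Bigl\{\sum_{s\in S}M[s,j_s]\;:\;j_s\ge1,\ \sum_{s\in S}j_s=j\Bigr\}\Bigr).
\]
The inner minimum is computed by adding the children in $S$ one at a time. The best entry at the root gives $\calC$, and the last step of the algorithm is a linear program.
\end{proof}

\noindent\textbf{Step II: from an assignment to the cell programs.}

\begin{lemma}\label{lem:complete}
If $(\calC,\sigma)$ is a clustering whose clusters lie in $\calK$, then $\Phi(\calC)\le(1+8\sqrt\delta)\cost(\sigma)$.
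\end{lemma}
\begin{proof}
Give each pair $(x,c)$ the mass $\sigma_c(x)$, and fix an occupied cell $Q$ of positive level. Let $\partial_Q$ be the total mass of the pairs with exactly one member in $Q$. Let $Y_Q$ be the total cost of the pairs whose members lie in different children of $Q$.

For $s\in S_Q$, the vector $\sigma_s=\sum_{c\in\calC\cap s}\sigma_c$ lies in $\calK$. Let $u_s$ be its restriction to the points in $Q$. Then add to one of the $u_s$ all the mass that $\sigma$ sends from points in $Q$ to centers outside $Q$. This is a feasible solution of~\eqref{eq:cell}, and
\[
\sum_s\viol(u_s)\le\sum_s\|u_s-\sigma_s\|_1\le\partial_Q .
\]
By (S1), its transport cost is at most $Y_Q+\Delta_Q^z\partial_Q$. Hence $\varphi(Q,S_Q)\le Y_Q+2\Delta_Q^z\partial_Q/\sqrt\delta$.

Each pair contributes to at most one $Y_Q$, so $\sum_QY_Q\le\cost(\sigma)$. Now take a pair $(x,c)$ at distinct locations, and let $j$ be the highest level that separates it. It contributes to $\partial_Q$ for at most two cells on each level $i\le j$, and for no other cell. By (S2),
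\[
2\sum_{i\le j}\Delta_i^z\le4\Delta_j^z\le4\delta\,\td(x,c)^z .
\]
Therefore $\sum_Q\Delta_Q^z\partial_Q\le4\delta\cost(\sigma)$, and the lemma follows.
\end{proof}

\noindent\textbf{Step III: from the cell programs to an assignment.}
The next lemma is the dilution step. It divides a nearly feasible vector into nearly feasible parts, following a plan that may be infeasible and may have the wrong total.

\begin{lemma}[Dilution]\label{lem:dilute}
Let $v\in\calK_\eta$, and let $(u_s)_{s\in S}$ be a nonempty family of clusters. Put $e=\|v-\sum_su_s\|_1$ and $P=\sum_s\viol(u_s)$. Then there are clusters $v_s\in\calK_\eta$ with
\[
\sum_sv_s=v\qquad\text{and}\qquad\sum_s\|v_s-u_s\|_1\le\frac3\eta\,(e+P).
\]
\end{lemma}
\begin{proof}
We first correct the total. In each coordinate where $\sum_su_s$ exceeds $v$, scale all the $u_s$ down by a common factor. In each coordinate where it falls short, add the difference to one of them. This gives clusters $u'_s$ with $\sum_su'_s=v$ and $\sum_s\|u'_s-u_s\|_1=e$.

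Let $\xi_s=\viol(u'_s)$ and $\xi=\sum_s\xi_s$. By~\eqref{eq:viol}, $\viol(v)\le\xi\le e+P$. If $\xi=0$, take $v_s=u'_s$. Otherwise $v\neq0$, and we set
\[
t=\min\Bigl\{1,\frac{\xi}{\eta|v|}\Bigr\},\qquad v_s=(1-t)\,u'_s+t\,\frac{\xi_s}{\xi}\,v .
\]
These clusters sum to $v$. If $t=1$, each $v_s$ is a multiple of $v$ and so lies in $\calK_\eta$. If $t<1$, then
\[
\viol(v_s)\le(1-t)\xi_s+t\,\frac{\xi_s}{\xi}\,\xi=\xi_s\qquad\text{and}\qquad|v_s|\ge t\,\frac{\xi_s}{\xi}\,|v|=\frac{\xi_s}{\eta},
\]
so again $v_s\in\calK_\eta$. Finally, $\sum_s\|v_s-u'_s\|_1\le2t|v|\le2\xi/\eta$. Adding $e$ gives the stated bound.
\end{proof}

\begin{lemma}\label{lem:sound}
Every nonempty center set $\calC$ has an assignment whose clusters lie in $\calK_\eta$ and whose cost is at most $(1+\delta)^z(1+18\sqrt\delta/\eta)\,\Phi(\calC)$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi(\calC)$. For each occupied cell $Q$ of positive level, fix an optimal solution $(u_s)_{s\in S_Q}$ of~\eqref{eq:cell}. Let $T_Q$ be its transport cost, and let $P_Q=\sum_s\viol(u_s)$. Then
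\begin{equation}\label{eq:budget}
\sum_QT_Q\le\Phi\qquad\text{and}\qquad\sum_Q\Delta_Q^zP_Q\le\sqrt\delta\,\Phi .
\end{equation}

We give a vector $v_Q\in\calK_\eta$ to every occupied cell, from the top down. The root receives $w$. Once $Q$ has received $v_Q$, we apply Lemma~\ref{lem:dilute} to $v_Q$ and $(u_s)_{s\in S_Q}$, and pass each resulting $v_s$ to the child $s$. At the end, the center $c$ gets the cluster $\sigma_c=v_{\{c\}}$. These clusters lie in $\calK_\eta$ and sum to $w$. Moreover, $v_s=\sum_{c\in\calC\cap s}\sigma_c$ for every occupied cell $s$.

\emph{The displaced mass.} Let $e_Q=\|v_Q-w_Q\|_1$ and $R_Q=\sum_{s\in S_Q}\|v_s-u_s\|_1$, and put $\mathcal R=\sum_Q\Delta_Q^zR_Q$. By Lemma~\ref{lem:dilute},
\begin{equation}\label{eq:RQ}
R_Q\le\frac3\eta\,(e_Q+P_Q).
\end{equation}
Let $X_Q=\sum_{s\in S_Q}\sum_{x\notin s}u_s(x)$ be the mass that the program of $Q$ moves between different children. Each unit of this mass leaves one child and enters another, so $\sum_{s\in S_Q}\|u_s-w_s\|_1\le2X_Q$. Hence
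\[
\sum_{s\in S_Q}e_s\le R_Q+2X_Q .
\]
If $Q$ has level $i$, then $\Delta_{i-1}^z\le\delta\Delta_Q^z$, and (S2) gives $\Delta_{i-1}^zX_Q\le\delta T_Q$. We multiply the last display by $\Delta_{i-1}^z$ and sum over $Q$. Since $e_Q=0$ at the root, we obtain
\[
\sum_Q\Delta_Q^ze_Q\le\delta\,\mathcal R+2\delta\,\Phi .
\]
Together with~\eqref{eq:budget} and~\eqref{eq:RQ}, this gives $\mathcal R\le\frac3\eta(\delta\mathcal R+3\sqrt\delta\,\Phi)$. As $3\delta/\eta\le1/2$, we conclude that $\mathcal R\le18\sqrt\delta\,\Phi/\eta$.

\emph{The cost.} Take a pair $(x,c)$ at distinct locations. Let $Q$ be the lowest cell that contains both, let $i$ be its level, and let $s$ be its child containing $c$. Then $x\notin s$, and (S1) and (S2) give
\[
\td(x,c)\le\td(x,s)+\Delta_{i-1}\le(1+\delta)\,\td(x,s).
\]
We group the pairs by $Q$ and $s$, and use that $\td(x,s)\le\Delta_Q$ for $x\in Q$. This yields
\[
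\frac{\cost(\sigma)}{(1+\delta)^z}\le\sum_Q\sum_{s\in S_Q}\sum_{x\in Q}v_s(x)\,\td(x,s)^z\le\sum_Q\bigl(T_Q+\Delta_Q^zR_Q\bigr)\le\Phi+\mathcal R.\qedhere
\]
\end{proof}

\paragraph{Completing the proof of Theorem~\ref{thm:separated}.}
Lemma~\ref{lem:dp} gives the running time. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the last step of the algorithm is feasible, and it returns a cost of at most $\OPT_\calK$ times
\[
(1+\delta)^z(1+18\sqrt\delta/\eta)(1+8\sqrt\delta)\le\exp(27z\sqrt\delta/\eta)=e^{\eps_0/2}\le1+\eps_0 .
\]
This proves the theorem.\qed

\section{A \texorpdfstring{$(1+\eps)$}{(1+eps)}-Approximation for Doubling Metrics}\label{sec:doubling}

From now on, $\calK$ is the cone of fair clusters. We use the parameters
\begin{gather*}
\eps_0=\frac{\eps}{32z},\qquad \eta=\frac\gamma3,\qquad \delta=\Bigl(\frac{\eps_0\eta}{54z}\Bigr)^2,\qquad \tau=\frac{\eps_0}{2\cdot7^z\kappa},\\
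L=\Bigl\lceil\frac2{\tau\eta}\Bigr\rceil,\qquad p=\min\Bigl\{\frac{\tau}{3\,(3L)^{L}},\ \frac{\eps_0^z}{\kappa}\Bigr\}.
\end{gather*}

\paragraph{The algorithm.}
We replace $\bd$ by a random separated metric $\td\ge\bd$, constructed in Lemma~\ref{lem:embed} below, and move the points whose reference connection has been stretched.

\begin{Algorithm}[Fair clustering in a doubling metric]\label{alg:main}\leavevmode
\begin{enumerate}
\item Compute the reference solution of Proposition~\ref{prop:reference}, and split the points so that each has one reference center $a(x)$.
\item Sample $\td$ by Lemma~\ref{lem:embed}.
\item \emph{Relocate} each point $x$ with $\td(x,a(x))>\bd(x,a(x))$ to $a(x)$. Let $\tilde x$ be the location of $x$ after this step.
\item Run Algorithm~\ref{alg:separated} on the relocated instance, with the metric $\td$ and the constraint cone $\calK_\eta$.
\item Return the resulting centers and clusters as a clustering of the original points.
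\end{enumerate}
\end{Algorithm}

\paragraph{The analysis.}
The main task is to show that the relocated instance still has a cheap $\eta$-fair clustering. We construct the metric, prove the gluing lemma, and then combine the two.

\medskip\noindent\textbf{Step I: a random separated metric.}
Say that the ball of radius $r\ge0$ around $y\in V$ is \emph{preserved} if $\td(y,y')\le r$ for all $y'$ with $\bd(y,y')\le r$.

\begin{lemma}\label{lem:embed}
For some $B=B(p,\delta,D)$, one can sample in polynomial time a $(\delta,B)$-separated metric $\td\ge\bd$ such that each fixed ball is preserved with probability at least $1-p$. In particular, $\Pr[\td(y,y')\ne\bd(y,y')]\le p$ for all $y,y'\in V$.
\end{lemma}
\begin{proof}
Let $H=\lceil32\cdot16^D/(p\delta)\rceil$ and $m=\lceil2/p\rceil$, and let $d_{\min}$ be the least positive distance. Draw $j$ uniformly from $\{1,\dots,m\}$ and set $\Delta_i=d_{\min}H^{im-j}$. Let $h$ be the least index with $\Delta_h\ge\diam(V)$. It is polynomial in the input length.

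For each $i<h$, take an ordered maximal set of \emph{net elements} whose pairwise distances exceed $\Delta_i/4$. Draw a radius $r_i$ uniformly from $[\Delta_i/4,\Delta_i/2]$. Assign every element of $V$ to the first net element within distance $r_i$, and call the resulting partition $\Pi_i$. Let $\calP_i$ be the common refinement of $\Pi_i,\dots,\Pi_{h-1}$, and let $\calP_h=\{V\}$. The cells of level $i$ have $\bd$-diameter at most $\Delta_i$. Since $\Delta_0<d_{\min}$, those of level $0$ are singletons.

For $y\ne y'$, let $i$ be the highest level at which they lie in different cells, and define
\[
\td(y,y')=\max\{\bd(y,y'),\ \Delta_i/\delta\}.
\]
The second term is an ultrametric, so $\td$ is a metric. Property (S2) is immediate. Property (S1) holds because $\Delta_{i-1}/\delta\le\Delta_i$. The children of a cell of level $i+1$ correspond to distinct net elements of level $i$, all within distance $2\Delta_{i+1}$ of one element of that cell. The packing bound gives (S3) with $B=(32H^m)^D$.

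A ball of radius $0$ is always preserved. Fix a ball $Y$ of radius $r>0$ around $y$. It is preserved unless some $\Pi_i$ with $\Delta_i>\delta r$ splits it. The interval $(\delta r,H\delta r]$ contains exactly one number of the form $d_{\min}H^t$ with $t\in\mathbb Z$. This number is one of the scales with probability at most $1/m\le p/2$.

Condition on a value of $j$ for which it is not. Then every relevant scale satisfies $\Delta_i>H\delta r\ge2r$. If $\Pi_i$ splits $Y$, then the ball of radius $r_i$ around some net element $q$ contains part but not all of $Y$, and so $|\bd(y,q)-r_i|\le r$. Only net elements within distance $\Delta_i$ of $y$ can satisfy this. There are at most $16^D$ of them, and each does so with probability at most $8r/\Delta_i$. Summing over the relevant scales bounds the probability of a split by $16\cdot16^D/(H\delta)\le p/2$.

The last assertion follows by taking $r=\bd(y,y')$.
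\end{proof}

\noindent\textbf{Step II: gluing two fair clusterings.}
Fix an optimal fair clustering $(O,\sigma^*)$ with $|O|=k$. Form a bipartite multigraph on the disjoint union of $A$ and $O$. For each point $x$ and each $o\in O$ with $\sigma^*_o(x)>0$, it has an edge $e=(x,o)$ of mass $m_e=\sigma^*_o(x)$ that joins $a(x)$ to $o$. The edges at any vertex make up that vertex's cluster, which is fair.

\begin{lemma}[Gluing]\label{lem:glue}
Let $E_0$ be a random set of edges with $\Pr[e\in E_0]\le\tau(3L)^{-L}$ for every edge $e$. No independence is assumed. Then there are numbers $\theta_e\in[0,1]$, depending on $E_0$, such that:
\begin{enumerate}
\item[(i)] $\theta_e=0$ for all $e\in E_0$;
\item[(ii)] $\E[1-\theta_e]\le2\tau$ for all $e$;
\item[(iii)] if each edge $e=(x,o)$ gives mass $\theta_em_e$ of $x$ to $o$ and mass $(1-\theta_e)m_e$ of $x$ to $a(x)$, then every vertex receives an $\eta$-fair cluster.
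\end{enumerate}
\end{lemma}
\begin{proof}
Define sets $E_0\subseteq E_1\subseteq\cdots$ as follows. A vertex is \emph{reached at time $t$} if the edges of $E_t$ carry more than a $1/L$ fraction of its mass. The set $E_{t+1}$ consists of $E_t$ and all edges at vertices reached at time $t$. The rank $\rk(e)$ of an edge is the least $t$ with $e\in E_t$. The rank $\rk(b)$ of a vertex is the least time at which it is reached. A rank is $\infty$ if there is no such time. Every vertex $b$ satisfies:
\begin{enumerate}
\item[(R1)] each edge $e$ at $b$ has $\rk(e)\le\rk(b)+1$;
\item[(R2)] the edges $e$ at $b$ with $\rk(e)<\rk(b)$ carry at most a $1/L$ fraction of its mass.
\end{enumerate}
For $\rk(b)=\infty$, property (R2) holds because the sets $E_t$ eventually stop growing. For an edge $e=(x,o)$, we set
\[
\theta_e=\psi\bigl(\min\{\rk(e),\rk(o)\}\bigr),\qquad\text{where}\quad\psi(t)=(1-\tau)\,\frac{\min\{t,L\}}{L}.
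\]
Property (i) is immediate.

For (ii), let $q_t=\max_e\Pr[e\in E_t]$. By Markov's inequality, a given vertex is reached at time $t$ with probability at most $Lq_t$. An edge has two ends, so $q_{t+1}\le(1+2L)q_t\le3Lq_t$, and hence $q_L\le\tau$. If $e\notin E_L$, then $\rk(e)>L$, and (R1) gives $\rk(o)\ge L$. In that case $\theta_e=1-\tau$. Therefore $\E[1-\theta_e]\le\tau+q_L\le2\tau$.

For (iii), consider a vertex whose original cluster is $u$ and whose new cluster is $u'$. Let $t$ be its rank.

Suppose the vertex is in $O$. All of its edges have $\theta_e\le\psi(t)$. By (R2), equality holds on all but a $1/L$ fraction of its mass. Thus $\|u'-\psi(t)u\|_1\le\psi(t)|u|/L$ and $|u'|\ge(1-1/L)\psi(t)|u|$. Since $\psi(t)u$ is fair, $\viol(u')\le|u'|/(L-1)\le\eta|u'|$.

Suppose the vertex is in $A$, and let $e=(x,o)$ be one of its edges with $\rk(e)\ge t$. Applying (R1) at both ends gives $\rk(e)\le t+1$ and $\rk(o)\ge t-1$. So $\min\{\rk(e),\rk(o)\}$ lies between $t-1$ and $t+1$, and it is infinite if $t$ is. Hence $|\theta_e-\psi(t)|\le1/L$. By (R2), the other edges carry mass at most $|u|/L$. It follows that
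\[
\viol(u')\le\bigl\|u'-(1-\psi(t))u\bigr\|_1\le\frac{2|u|}{L}\le\eta\tau|u| .
\]
Every edge has $1-\theta_e\ge\tau$, so $|u'|\ge\tau|u|$. Thus $u'$ is $\eta$-fair.
\end{proof}

\noindent\textbf{Step III: a cheap solution of the relocated instance.}
Let $\widetilde{\OPT}$ be the least cost, under $\td$, of an $\eta$-fair clustering of the relocated instance.

\begin{lemma}\label{lem:structure}
$\E[\widetilde{\OPT}]\le(1+\eps_0)\OPT$.
\end{lemma}
\begin{proof}
\emph{The centers.} We first fix a bijection $\pi:A\to O$ that does not depend on $\td$. For $o\in O$, let $\nu(o)$ be a nearest center of $A$. For each $a\in\nu(O)$, let $\pi(a)$ be an element of $\nu^{-1}(a)$ nearest to $a$. These values are distinct, and we extend $\pi$ arbitrarily to a bijection.

Let $Z$ be the set of those $a\in A$ for which the ball of radius $3\bd(a,O)$ around $a$ is not preserved. Define
\[
\calC=(O\setminus\pi(Z))\cup Z .
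\]
Then $|\calC|\le k$. For each $o\in O$, the set $\calC$ contains $\nu(o)$ or $\pi(\nu(o))$, and both are within distance $2\bd(o,A)$ of $o$. For $a\in A$, taking $o\in O$ nearest to $a$ now gives
\[
\bd(a,\calC)\le\bd(a,o)+2\bd(o,A)\le3\bd(a,O).
\]
Consequently there is a center $c(a)\in\calC$ with $\td(a,c(a))\le3\bd(a,O)$. If $a\in Z$ we take $c(a)=a$, and otherwise we use that the ball around $a$ is preserved.

\emph{The cost of following the reference solution.} Relocation ensures that $\td(\tilde x,a(x))\le\bd(x,a(x))$ for every point. For an edge $e=(x,o)$ we also have $\bd(a(x),O)\le\bd(x,a(x))+\bd(x,o)$. Therefore
\[
\td\bigl(\tilde x,c(a(x))\bigr)^z\le g_e:=\bigl(4\bd(x,a(x))+3\bd(x,o)\bigr)^z .
\]
The numbers $g_e$ are not random. By convexity, $\sum_em_eg_e\le7^{z-1}(4\kappa+3)\OPT\le7^z\kappa\,\OPT$.

\emph{The assignment.} Put an edge $(x,o)$ into $E_0$ if $x$ is relocated, if $\td(x,o)\ne\bd(x,o)$, or if $\pi^{-1}(o)\in Z$. By Lemma~\ref{lem:embed}, each edge is in $E_0$ with probability at most $3p\le\tau(3L)^{-L}$, so Lemma~\ref{lem:glue} applies. Assign the new cluster of each $a\in A$ to $c(a)$, and the new cluster of each $o\in O\setminus\pi(Z)$ to $o$. The new cluster of each $o\in\pi(Z)$ is zero by (i). Sums of $\eta$-fair clusters are $\eta$-fair, so we obtain an $\eta$-fair clustering with centers $\calC$.

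If $\theta_e>0$ for $e=(x,o)$, then $e\notin E_0$, and so $\td(\tilde x,o)=\bd(x,o)$. The cost is therefore at most
\[
\sum_{e=(x,o)}m_e\bigl(\theta_e\,\bd(x,o)^z+(1-\theta_e)\,g_e\bigr)\le\OPT+\sum_e(1-\theta_e)\,m_eg_e .
\]
By (ii), its expectation is at most $(1+2\tau\cdot7^z\kappa)\OPT=(1+\eps_0)\OPT$.
\end{proof}

\paragraph{Completing the proof of Theorem~\ref{thm:main}.}
By Theorem~\ref{thm:separated} and~\eqref{eq:compose}, Algorithm~\ref{alg:main} always returns a $\gamma$-fair clustering $\sigma$ with at most $k$ centers. By Lemma~\ref{lem:structure}, its expected cost in the relocated instance is at most $(1+\eps_0)^2\OPT$. Each point is relocated with probability at most $p$, so
\[
\E\sum_xw(x)\,\bd(x,\tilde x)^z\le p\kappa\,\OPT\le\eps_0^z\,\OPT .
\]
We have $\bd(x,c)\le\bd(x,\tilde x)+\td(\tilde x,c)$. Minkowski's inequality, taken over both the random choices and the assigned mass, gives
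\[
\bigl(\E\cost(\sigma)\bigr)^{1/z}\le\bigl((1+\eps_0)^{2/z}+\eps_0\bigr)\OPT^{1/z}\le(1+4\eps_0)\OPT^{1/z}.
\]
Hence $\E\cost(\sigma)\le e^{\eps/8}\OPT\le(1+\eps/4)\OPT$. By Markov's inequality, one run costs at most $(1+\eps)\OPT$ with probability $\Omega(\eps)$. We return the cheapest of $O(\eps^{-1}\log n)$ runs. The running time is dominated by the calls to Algorithm~\ref{alg:separated}, and $B$ depends only on $\eps$, $\gamma$, and $D$.

It remains to treat centers anywhere in $\R^D$, for which we use a standard discretization. Let $d_{\min}$ be the least positive distance between input points; if there is none, the instance is trivial. Let $F$ contain the input locations. In addition, for every point $x$ and every power of two $r\in[\eps_0d_{\min},2\diam(\calX)]$, let $F$ contain $O(\sqrt D/\eps_0)^D$ grid points that come within $\eps_0r/2$ of every element of the ball of radius $r$ around $x$.

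We may assume that each optimal center $o$ lies in the convex hull of $\calX$. If $\bd(o,\calX)\le\eps_0d_{\min}$, move $o$ to the nearest input point. Otherwise some element of $F$ is within $\eps_0\bd(o,\calX)$ of $o$, and we move $o$ there. In both cases, every distance from an input point to $o$ grows by a factor of at most $1+2\eps_0$, and the clusters stay fair. To keep distances rational, we replace the Euclidean norm by a rational polyhedral norm within a factor $1+\eps_0$ of it. The resulting finite metric has doubling dimension $O(D)$. Rescaling $\eps$ finishes the proof.\qed

\section{Exact Fairness and the Weak-Strong Oracle Model}\label{sec:ext}

\paragraph{Exact fairness.}
We remove the violation by mixing each cluster with a small amount of mass that satisfies the tightened bounds.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $t=\eps/(8\cdot3^{z-1})$. Use Theorem~\ref{thm:main} to find a $t\mu$-fair clustering $(\calC,\sigma)$ of cost at most $(1+\eps/2)\OPT$. Return the cheapest exactly fair assignment to $\calC$. It suffices to exhibit one exactly fair assignment that is cheap enough.

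Let $(u_b)_b$ be the nonzero clusters of an optimal clustering for the tightened bounds, indexed by their centers. Define
\[
m_{cb}=\sum_x\frac{\sigma_c(x)\,u_b(x)}{w(x)},\qquad\sigma'_c=\sum_bm_{cb}\,\frac{u_b}{|u_b|}.
\]
We have $\sum_bm_{cb}=|\sigma_c|$ and $\sum_cm_{cb}=|u_b|$. So $\sigma'$ is an assignment to $\calC$, it has $|\sigma'_c|=|\sigma_c|$, and it satisfies the tightened bounds. The term indexed by $b$ and $x$ sends points $x'$ of $u_b$ to $c$, and $\bd(x',c)\le\bd(x',b)+\bd(b,x)+\bd(x,c)$. By convexity,
\[
\cost(\sigma')\le3^{z-1}\bigl(2\OPT_\mu+\cost(\sigma)\bigr)\le4\cdot3^{z-1}\OPT_\mu .
\]
By~\eqref{eq:proportions}, a cluster of $(1-t)\sigma+t\sigma'$ misses a nontrivial proportion bound by at most $(1-t)t\mu-t\mu\le0$. This assignment is therefore exactly fair. Its cost is at most $(1+\eps/2)\OPT+(\eps/2)\OPT_\mu\le\OPT+\eps\OPT_\mu$.
\end{proof}

\paragraph{The weak-strong oracle model.}
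We use the following result in the form quoted in~\cite[Section~2]{BDJ+25}.

\begin{proposition}[\cite{BDJW24}]\label{prop:bateni}
For $n$ points with aspect ratio $\poly(n)$, a polynomial-time algorithm finds, with high probability, $k$ centers among the points and an assignment of all points to them, whose cost is within a constant factor of the unconstrained $(k,z)$-clustering optimum. It makes $O(k\log^2n)$ strong point queries and $O(nk\log^2n)$ weak queries.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $\lambda>0$ be a small constant. We claim that some $k'=O(k\log n)$ input points serve all points, without constraints, at cost $O(\lambda^z)\OPT$. Let $O$ be the optimal fair centers and let $r=(\OPT/n)^{1/z}$, so that $\bd(x,O)\le nr$ for all $x$. For $o\in O$ and $0\le j\le\lceil\log_2n\rceil$, cover the ball of radius $2^jr$ around $o$ by a constant number of sets of diameter $\lambda2^jr$. Pick one input point from each set that contains one. Every $x$ is within $\lambda\max\{r,2\bd(x,O)\}$ of a picked point, which proves the claim.

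If $k'\ge n$, make a strong query on every point and apply Theorem~\ref{thm:main}. Otherwise run Proposition~\ref{prop:bateni} with $k'$ centers, and make a strong query on each center. Move every point $x$ to its assigned center $\hat x$, keeping its groups. For $\lambda$ small enough, $\sum_x\bd(x,\hat x)^z\le\eps_0^z\OPT$ with high probability.

The moved instance is known exactly, so we can apply Theorem~\ref{thm:main} to it with accuracy $\eps_0$. By Minkowski's inequality, moving the points changes the $z$-th root of the cost of any clustering by at most $\eps_0\OPT^{1/z}$. The output therefore costs at most $((1+\eps_0)^2+\eps_0)^z\OPT\le(1+\eps)\OPT$ on the original points. The query bounds are those of Proposition~\ref{prop:bateni} with $k'$ in place of $k$.
\end{proof}

\section{A Lower Bound for Polynomially Small Violation}\label{sec:hard}

We reduce from independent set. H{\aa}stad's reduction for vertex cover~\cite{Has01} shows that it is NP-hard to distinguish graphs whose largest independent set contains at least a $1/4-\zeta$ fraction of the vertices from those where it contains at most a $1/8+\zeta$ fraction, for every $\zeta>0$. These graphs have no isolated vertices. Taking disjoint copies, we may assume that the vertex set is $\{1,\dots,m\}$, where $m$ is a large multiple of $5$. We have to decide whether the independence number is at least $m/5$ or at most $m/7$.

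\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{The instance.} An \emph{item} consists of $R$ red and $R$ blue points at one location. We measure mass and cost in units of one item, and we write $u[I]\in[0,1]$ for the mass of item $I$ in a cluster $u$.

Let $W=m^{z+2}$. For each vertex $v$, place items $I_{v,1},\dots,I_{v,W}$ at location $3v$ and items $J_{v,1},\dots,J_{v,W}$ at location $3v+1$. For each edge $e$, place a \emph{marker} item $M_e$ at location $3$. Let $T$ be the number of items and let $R=T^{\lceil1/c\rceil}$, so that $\gamma:=n^{-c}\le1/T$. Set $k=6m/5$.

For every vertex $v$, edge $e\ni v$, and index $j$, we create two groups with bounds $[0,1/2]$. Both contain all of $I_{v,j}$, and both avoid $J_{v,j}$ and $M_e$. From every other item, the first group takes the red points and the second takes the blue points. In any cluster $u$, the masses of the two groups add up to $|u|+u[I_{v,j}]-u[J_{v,j}]-u[M_e]$. Hence a cluster made of whole items is fair exactly when $u[I_{v,j}]\le u[J_{v,j}]+u[M_e]$ for all $v,e,j$. In particular, the whole point set is fair. By~\eqref{eq:proportions}, every $\gamma$-fair cluster satisfies
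\begin{equation}\label{eq:gadget}
u[I_{v,j}]\le u[J_{v,j}]+u[M_e]+2\gamma|u| .
\end{equation}

\emph{A large independent set.} Let $U$ be an independent set of size $m/5$. Open a center at $3v+1$ for every $v$, and give it all the items $J_{v,j}$. If $v\notin U$, give it the items $I_{v,j}$ too. If $v\in U$, open a center at $3v$, and give it the items $I_{v,j}$ and the markers of all edges at $v$. No marker is used twice, and the unused markers may go to any center. This clustering is fair. The markers cost at most $m^2(3m)^z=O(W)$ in total, so $\OPT\le(28m/35+O(1))W$.

\emph{No large independent set.} Suppose the independence number is at most $m/7$, and take any $\gamma$-fair clustering $\sigma$. Let $U$ be the set of vertices with both locations open, and let $m_1$ be the number of vertices with exactly one open. Averaging $m_1+|U|\le m$ and $m_1+2|U|\le6m/5$ gives $m_1+\frac32|U|\le11m/10$.

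We bound the non-marker mass that is served at its own location. A vertex with one open location contributes at most $W$. For $v\in U$, let $u=\sigma_{3v}$ and $t_v=\min_{e\ni v}u[M_e]$. By~\eqref{eq:gadget}, $v$ contributes at most
\[
\sum_j\bigl(u[I_{v,j}]+1-u[J_{v,j}]\bigr)\le W\bigl(1+t_v+2\gamma|u|\bigr).
\]
Adjacent vertices of $U$ share a marker, so those with $t_v>1/2$ form an independent set. Thus $\sum_{v\in U}t_v\le|U|/2+m/14$. The terms $2\gamma|u|$ sum to at most $2$. The mass served in place is therefore at most
\[
W\Bigl(m_1+\frac32|U|+\frac m{14}+2\Bigr)\le W\Bigl(\frac{41m}{35}+2\Bigr).
\]
The rest of the $2mW$ non-marker mass travels distance at least $1$, so $\cost(\sigma)\ge(29m/35-2)W$. Since $29/28>1.03$, the cost of a $1.03$-approximate $\gamma$-fair clustering distinguishes the two cases for large $m$.
\end{proof}

\end{document}
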